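\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Res{{\rm Res}}
\def\wt{{\rm wt}\,}
\def\Hom{{\rm Hom}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}
\begin{center}
{\Large {\bf A short construction of the Dong--Jiang bimodules}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a vertex operator algebra $V$, Dong and Jiang defined $A_n(V)$-$A_m(V)$-bimodules $A_{n,m}(V)$ and used them to build Verma type admissible modules. We prove their main theorems directly from the axioms, by applying the Jacobi identity of $V$ to two rational test functions. The same argument gives the associativity of $A_n(V)$ and the equality $O_{n,m}(V)=O'_{n,m}(V)$. 2020MSC: 17B69
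\end{abstract}

\section{Introduction}

Zhu's algebra $A(V)$ \cite{Z} and its higher analogues $A_n(V)$ \cite{DLM2} record the degree preserving operators of a vertex operator algebra $V$ on the low degrees of an admissible module. The operators from degree $m$ to degree $n$ are recorded by the spaces $A_{n,m}(V)=V/O_{n,m}(V)$ of Dong and Jiang \cite{DJ}. The two main theorems of \cite{DJ} (Theorems 2.9 and 4.13 there) say that $A_{n,m}(V)$ is an $A_n(V)$-$A_m(V)$-bimodule, and that
$$M(U)=\bigoplus_{n\geq 0}A_{n,m}(V)\otimes_{A_m(V)}U$$
is the universal admissible module generated in degree $m$ by an $A_m(V)$-module $U$. A third theorem computes $A_{n,m}(V)$ for rational $V$.

In \cite{DJ} the space $O_{n,m}(V)$ is obtained from an explicit subspace $O'_{n,m}(V)$ by adding relations that force associativity. The module axioms are checked by binomial computations, and the equality $A_{m,m}(V)=A_m(V)$ is deduced from the existence theorem for Verma type modules in \cite{DLM2}. Li \cite{L2} found a more conceptual proof, which works with $O'_{n,m}(V)$ and allows a weak module in place of $V$. It rests on the $A_n(V)$ theory and on his regular representation \cite{L1}, a weak $V\otimes V$-module inside $V^*$. Following this method, Y.~Zhu \cite{Zy} confirmed the conjecture of \cite{DJ} that $O_{n,m}(V)=O'_{n,m}(V)$, also in the twisted case; see also Xu and Han \cite{XH}.

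The purpose of this paper is to prove the three theorems and this equality by a short argument which assumes none of these results, not even that $A_n(V)$ is an algebra. A vector $a\in V$ and a rational function $f$ with poles only at $0,1,\infty$ give an operator $a[f]$ on $V$. Modulo $O'_{n,m}(V)$, the vector $a[f]v$ depends only on finitely many Laurent coefficients of $f$ at $0$ and $\infty$. Take a cutoff function $\chi$ which is close to $0$ at $x=0$ and close to $1$ at $x=\infty$. The operators $a[x^k\chi]$ are to be the modes of $a$ on $\bigoplus_n V/O'_{n,m}(V)$. We apply the Jacobi identity of $V$ to
$$\chi(x/y)f(x)g(y)\qquad\mbox{and}\qquad \varphi(x/y)\,y^l\chi(x)\chi(y).$$
The first function shows that the modes are well defined, and the second that they satisfy the Jacobi identity. In both cases one only compares orders of vanishing. Once this module exists, the products on $A_{n,m}(V)$ are compositions of operators, and the remaining statements follow at once. No combinatorial identity beyond the binomial series is needed, nor are skew symmetry, $L(1)$ or dual spaces.

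The statements are all known; our contribution is the proof, and in particular the cutoff argument in Lemma \ref{l2.4} and Theorem \ref{t2.5}. Its closest relative is \cite{L2}. The use of rational functions on the three-pointed sphere comes from \cite{HL}, \cite{L1}, \cite{NT}, and Gui and Zhang \cite[Appendix B]{GZ} construct $A_n(V)$ geometrically in this setting by propagation of conformal blocks. Lemma \ref{l2.1} is Zhu's argument \cite{Z}. The truncated binomial series in Lemma \ref{l2.2} also appears in \cite{Hu} and \cite{L2}. Lemma \ref{l3.1} is a form of \cite[Lemma 4.1]{DJ}, and describing $O_{n,m}(V)$ by the vanishing of modes is an idea found in \cite{Ha1} (see also \cite{Hu}).

Section 2 constructs the basic module. Section 3 derives the bimodule structure, and Section 4 treats $M(U)$ and the rational case. The Appendix verifies the two forms of the Jacobi identity that we use.

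For vertex operator algebras and their weak and admissible modules we follow \cite{FLM}, \cite{LL}, \cite{DLM1}. We write $\Z_+$ for the nonnegative integers. An admissible module $W=\bigoplus_{n\in\Z_+}W(n)$ is allowed to have $W(0)=0$, and we put $W(n)=0$ for $n<0$. Formulas containing $\wt a$ are written for homogeneous $a$ and extended linearly.

\section{The admissible module $\bigoplus_n V/O'_{n,m}(V)$}

Let $V=(V,Y,\1,\omega)$ be a vertex operator algebra and put $D=L(-1)+L(0)$. Let $R=\C[x,x^{-1},(x-1)^{-1}]$. For $a\in V$ regard $\cY(a,x)=x^{\wt a}Y(a,x-1)$ as a series in $z=x-1$, and for $f\in R$ define an operator on $V$ by
$$a[f]=\Res_{x=1}f(x)\cY(a,x)\frac{dx}{x}=\Res_z f(1+z)(1+z)^{\wt a-1}Y(a,z).$$
The $L(-1)$-derivative property and the bracket formulas for $L(-1)$ and $L(0)$ give
\begin{equation}\label{e2.1}
x\frac{d}{dx}\cY(a,x)=\cY(Da,x)=[D,\cY(a,x)].
\end{equation}
Integrating by parts, we get
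\begin{equation}\label{e2.2}
(Da)[f]=[D,a[f]]=-a[xf'].
\end{equation}

For $m,p\in\Z_+$ and $n\in\Z$ set
$$e^n_{m,p}(x)=\sum_{i=0}^p(-1)^i\binom{m+n-p+i}{i}\frac{x^{m+1}}{(x-1)^{m+n-p+i+1}},\qquad a*^n_{m,p}v=a[e^n_{m,p}]v.$$
For $m,n\in\Z_+$ let $O'_{n,m}(V)$ be the span of $(D+m-n)V$ and all vectors
$$a\circ^n_mv=a\bigl[x^{m+1}(x-1)^{-m-n-2}\bigr]v .$$
These are the definitions of \cite{DJ}, except that we allow $n<0$ in the product. As usual $O_n(V)=O'_{n,n}(V)$ and $A_n(V)=V/O_n(V)$.

Call a rational function {\em $(n,m)$-small in $x$} if it is $\cO(x^{m+1})$ at $x=0$ and $\cO(x^{-n-1})$ at $x=\infty$. Any other variable is treated here as a generic constant. When $n$ and $m$ are clear we just say {\em small}, and $\equiv$ denotes congruence modulo $O'_{n,m}(V)$.

\begin{lem}\label{l2.1}
If $f\in R$ is $(n,m)$-small, then $a[f]v\in O'_{n,m}(V)$ for all $a,v\in V$.
\end{lem}

\pf The function $f/x^{m+1}$ has poles only at $1$ and is $\cO(x^{-m-n-2})$ at $\infty$. So $f$ is a linear combination of the functions $f_j=x^{m+1}(x-1)^{-j}$ with $j\geq m+n+2$. For the least such $j$ the claim holds by definition. Since $xf_j'=(m+1-j)f_j-jf_{j+1}$, formula (\ref{e2.2}) gives
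$$j\,a[f_{j+1}]=(Da)[f_j]+(m+1-j)\,a[f_j],$$
and induction on $j$ applies. \qed

\begin{lem}\label{l2.2}
The function $e^n_{m,p}$ is $\cO(x^{m+1})$ at $0$ and is $x^{p-n}+\cO(x^{-n-1})$ at $\infty$.
\end{lem}

\pf The first claim is clear. Put $r=m+n-p$. At $\infty$ we have the binomial series
$$x^{-r-1}=\sum_{i\geq 0}(-1)^i\binom{r+i}{i}(x-1)^{-r-1-i},$$
in which the terms with $i>p$ are $\cO(x^{-m-n-2})$. Multiply by $x^{m+1}$. \qed

\medskip
Our cutoff function is $\chi=e^N_{N,N}$. Thus
$$\chi=\cO(x^{N+1})\ \mbox{ at }0,\qquad \chi=1+\cO(x^{-N-1})\ \mbox{ at }\infty .$$
Each argument below imposes finitely many lower bounds on $N$, and we take $N$ large enough to meet them. By Lemmas \ref{l2.1} and \ref{l2.2}, if $m,n,p\in\Z_+$ and $N\geq m+n+p$, then
\begin{equation}\label{e2.3}
a*^n_{m,p}v\equiv a[x^{p-n}\chi]v\pmod{O'_{n,m}(V)}\qquad(a,v\in V).
\end{equation}

We now pass to two variables. Let $S$ be the ring obtained from $\C[x,y]$ by inverting $x$, $y$, $x-1$, $y-1$ and $x-y$. An element $F\in S$ has three Laurent expansions, at $y=1$, at $x=1$ and at $t=1$:
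$$F=\sum_jF_j(x)(y-1)^j,\qquad F=\sum_jG_j(y)(x-1)^j,\qquad F(ty,y)=\sum_jH_j(y)(t-1)^j,$$
with $F_j,G_j,H_j\in R$. Given $a,b,v\in V$, define the finite sums
\begin{gather*}
P(F)=\sum_ja[F_j]\,b[(x-1)^j]v,\qquad Q(F)=\sum_jb[G_j]\,a[(x-1)^j]v,\\
T(F)=\sum_j\bigl(a[(x-1)^j]b\bigr)[H_j]v.
\end{gather*}
These are linear in $F$, and for $f,g,\varphi\in R$ we have
\begin{equation}\label{e2.4}
\begin{gathered}
P(f(x)g(y))=a[f]b[g]v,\qquad Q(f(x)g(y))=b[g]a[f]v,\\
T(\varphi(x/y)g(y))=(a[\varphi]b)[g]v.
\end{gathered}
\end{equation}
In this notation the Jacobi identity of $V$ reads (see Proposition \ref{p5.2})
\begin{equation}\label{e2.5}
P(F)-Q(F)=T(F).
\end{equation}

\begin{lem}\label{l2.3}
Fix $m,n\in\Z_+$. Then $P(F)\equiv0$ if $F$ is small in $x$; $Q(F)\equiv0$ if $F$ is small in $y$; and $T(F)\equiv0$ if $F(ty,y)$ is small in $y$.
\end{lem}

\pf If $F$ is small in $x$, then $F=x^{m+1}B\,(x-1)^{-\alpha}(x-y)^{-\beta}$, where $B$ is a polynomial in $x$ of degree at most $\alpha+\beta-m-n-2$ whose coefficients are functions of $y$. The coefficient of $(y-1)^i$ in $(x-y)^{-\beta}$ is a multiple of $(x-1)^{-\beta-i}$. This is $\cO(1)$ at $0$ and $\cO(x^{-\beta})$ at $\infty$. Hence every $F_j$ is small, and Lemma \ref{l2.1} applies. The claim for $Q$ is symmetric.

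For $T$, the function $F(ty,y)$ has the same form in the variables $y,t$, with $ty-1$ in place of $x-y$. The coefficient of $(t-1)^i$ in $(ty-1)^{-\beta}$ is a multiple of $y^i(y-1)^{-\beta-i}$, which is again $\cO(1)$ at $0$ and $\cO(y^{-\beta})$ at $\infty$. So every $H_j$ is small. \qed

\begin{lem}\label{l2.4}
For $m,n,p\in\Z_+$ we have $V*^n_{m,p}O'_{p,m}(V)\subseteq O'_{n,m}(V)$.
\end{lem}

\pf Put $f=e^n_{m,p}$. By (\ref{e2.2}),
$$a[f](D+m-p)v=(D+m-n)a[f]v+a[xf'-(p-n)f]v.$$
This is $\equiv0$, because $xf'-(p-n)f$ is $(n,m)$-small by Lemma \ref{l2.2}.

It remains to show that $a[f]b[g]v\equiv0$ for $g=x^{m+1}(x-1)^{-m-p-2}$. Both $f$ and $g$ are $\cO(x^{m+1})$ at $0$, while $f=\cO(x^{p-n})$ and $g=\cO(x^{-p-1})$ at $\infty$. Take
$$F=\chi(x/y)f(x)g(y).$$
The following three functions are $(n,m)$-small. At $0$ this is ensured by $f$ or $g$, so we only look at $\infty$.

(a) $F-f(x)g(y)$ is small in $x$, since $\chi(x/y)-1=\cO(x^{-N-1})$.

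(b) $F$ is small in $y$, since $\chi(x/y)=\cO(y^{-N-1})$.

(c) $F(ty,y)=\chi(t)f(ty)g(y)$ is small in $y$, since it is $\cO(y^{p-n}y^{-p-1})$.

\noindent By (\ref{e2.4}), (\ref{e2.5}) and Lemma \ref{l2.3}, $a[f]b[g]v\equiv P(F)=Q(F)+T(F)\equiv0$. \qed

\medskip
On a weak module we write $J_k(a)=a_{\wt a-1+k}$ for the mode of $a$ that lowers degrees by $k$. In terms of these modes, the Jacobi identity for a module is equivalent to
\begin{equation}\label{e2.6}
J_l(a[\varphi]b)=\sum_kc_kJ_k(a)J_{l-k}(b)-\sum_kd_kJ_{l-k}(b)J_k(a)
\end{equation}
for all $a,b\in V$, $l\in\Z$ and $\varphi\in R$. Here $\sum c_kx^k$ and $\sum d_kx^k$ are the Laurent expansions of $\varphi$ at $\infty$ and at $0$ respectively (see Proposition \ref{p5.1}).

Fix $m\in\Z_+$, and set
$$M_m=\bigoplus_{n\in\Z_+}M_m(n),\qquad M_m(n)=V/O'_{n,m}(V).$$
Define $J_{p-n}(a):M_m(p)\to M_m(n)$ to be the map induced by $v\mapsto a*^n_{m,p}v$ if $n\geq0$, and to be zero if $n<0$. It is well defined by Lemma \ref{l2.4}.

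\begin{theorem}\label{t2.5}
With these modes $M_m$ is an admissible $V$-module. Moreover,
\begin{equation}\label{e2.7}
J_{m-n}(u)\bigl(\1+O'_{m,m}(V)\bigr)=u+O'_{n,m}(V)\qquad(u\in V,\ n\in\Z_+).
\end{equation}
\end{theorem}

\pf The grading and truncation conditions hold by construction. By the residue theorem, the scalar $\1[f]=\Res_{x=1}f\,dx/x$ is the constant term of $f$ at $\infty$ minus its constant term at $0$. So $\1[e^n_{m,p}]=\delta_{n,p}$ for $n\geq0$ by Lemma \ref{l2.2}. This is the vacuum axiom.

We check (\ref{e2.6}) on the class of $v\in V$ in $M_m(p)$. We may assume that $n=p-l\geq0$. For degree reasons only the terms with $k\geq-n$ survive in the first sum, and only those with $k\leq p$ in the second. Both sums are then finite. Put
\begin{gather*}
F^\infty=\sum_{k\geq-n}c_kx^ky^{l-k}\chi(x)\chi(y),\qquad F^0=\sum_{k\leq p}d_kx^ky^{l-k}\chi(x)\chi(y),\\
F^1=\varphi(x/y)\,y^l\chi(y).
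\end{gather*}
By (\ref{e2.3}) and (\ref{e2.4}), the identity to be proved is $T(F^1)\equiv P(F^\infty)-Q(F^0)$. Take
$$F=\varphi(x/y)\,y^l\chi(x)\chi(y).$$
The following three functions are $(n,m)$-small. At $0$ this is ensured by a factor $\chi$, so again we only look at $\infty$.

(a) $F-F^\infty$ is small in $x$, since $\varphi(x/y)-\sum_{k\geq-n}c_k(x/y)^k=\cO(x^{-n-1})$.

(b) $F-F^0$ is small in $y$, since $\varphi(x/y)-\sum_{k\leq p}d_k(x/y)^k=\cO(y^{-p-1})$ and $l-p=-n$.

(c) $(F-F^1)(ty,y)=\varphi(t)y^l\chi(y)(\chi(ty)-1)$ is small in $y$, since it is $\cO(y^{l-N-1})$.

\noindent By (\ref{e2.5}) and Lemma \ref{l2.3},
$$T(F^1)\equiv T(F)=P(F)-Q(F)\equiv P(F^\infty)-Q(F^0).$$
Thus $M_m$ is an admissible module.

Finally, by (\ref{e2.1}) and $D\1=0$, the power series $s(x)=\cY(u,x)\1\in V[[x-1]]$ satisfies $xs'=Ds$ and $s(1)=u$. Modulo $(D+m-n)V$ the equation becomes $xs'=(n-m)s$, so $s(x)\equiv x^{n-m}u$ coefficientwise. Hence
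$$u*^n_{m,m}\1\equiv\Bigl(\Res_{x=1}x^{n-m}e^n_{m,m}(x)\frac{dx}{x}\Bigr)u=u,$$
because $x^{n-m}e^n_{m,m}$ takes the value $1$ at $\infty$ and the value $0$ at $0$. This is (\ref{e2.7}). \qed

\section{The bimodule structure of $A_{n,m}(V)$}

For a weak $V$-module $W$ and $m\in\Z_+$, let
$$\Omega_m(W)=\{w\in W\mid J_k(a)w=0\mbox{ for all }a\in V,\ k>m\}.$$

\begin{lem}\label{l3.1}
Let $w\in\Omega_m(W)$. For $a,b\in V$, $p\in\Z_+$ and $n\in\Z$,
\begin{equation}\label{e3.1}
J_{m-n}(a*^n_{m,p}b)w=J_{p-n}(a)J_{m-p}(b)w.
\end{equation}
If $n\geq0$ and $u\in O'_{n,m}(V)$, then $J_{m-n}(u)w=0$.
\end{lem}

\pf Apply (\ref{e2.6}) with $l=m-n$ to $w$. Only the coefficients $c_k$ with $k\geq-n$ and $d_k$ with $k\leq m$ contribute. For $\varphi=e^n_{m,p}$ they all vanish except $c_{p-n}=1$, by Lemma \ref{l2.2}. This gives (\ref{e3.1}). For a small $\varphi$ they all vanish, so $J_{m-n}(a\circ^n_mb)w=0$. Lastly, the $L(-1)$-derivative property gives $J_k(Da)=-kJ_k(a)$, so $J_{m-n}((D+m-n)a)=0$. \qed

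\medskip
For an admissible module $W$ and $m,n\in\Z_+$, let $o_{n,m}(u):W(m)\to W(n)$ be the restriction of $J_{m-n}(u)$. Since $W(m)\subseteq\Omega_m(W)$, we have
\begin{equation}\label{e3.2}
o_{n,m}(a*^n_{m,p}b)=o_{n,p}(a)\,o_{p,m}(b).
\end{equation}

Dong and Jiang set $A_{n,m}(V)=V/O_{n,m}(V)$, where
$$O_{n,m}(V)=O'_{n,m}(V)+O''_{n,m}(V)+O'''_{n,m}(V).$$
Here $O''_{n,m}(V)$ is spanned by the vectors
$$u*^n_{m,r}\bigl((a*^r_{p,q}b)*^r_{m,p}c-a*^r_{m,q}(b*^q_{m,p}c)\bigr)\qquad(u,a,b,c\in V,\ p,q,r\in\Z_+),$$
and $O'''_{n,m}(V)=\sum_{p\in\Z_+}(V*^n_{p,p}O_p(V))*^n_{m,p}V$.

\begin{prop}\label{p3.2}
A vector $u$ lies in $O'_{n,m}(V)$ if and only if $o_{n,m}(u)=0$ on every admissible module. Consequently $O_{n,m}(V)=O'_{n,m}(V)$, and $A_{n,n}(V)=A_n(V)$.
\end{prop}

\pf One implication is in Lemma \ref{l3.1}. The other is (\ref{e2.7}), applied in the admissible module $M_m$. By (\ref{e3.2}), the map $o_{n,m}$ kills $O''_{n,m}(V)$, since composition of operators is associative. It kills $O'''_{n,m}(V)$, since $o_{p,p}$ kills $O_p(V)$. \qed

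\begin{theorem}\label{t3.3}
The products $*^n_{m,p}$ induce bilinear maps
$$A_{n,p}(V)\times A_{p,m}(V)\to A_{n,m}(V).$$
These are associative, and the classes of $\1$ in the spaces $A_n(V)$ are left and right identities. In particular $A_n(V)$ is an associative algebra under $*^n_{n,n}$, and $A_{n,m}(V)$ is an $A_n(V)$-$A_m(V)$-bimodule with left action $*^n_{m,n}$ and right action $*^n_{m,m}$.
\end{theorem}

\pf By Proposition \ref{p3.2}, two vectors have the same class in $A_{n,m}(V)$ exactly when they give the same operator $o_{n,m}$ on every admissible module. By (\ref{e3.2}) the products correspond to composition of these operators, and $o_{n,n}(\1)$ is the identity map. \qed

\begin{coro}\label{c3.4}
For any weak module $W$, the space $\Omega_m(W)$ is an $A_m(V)$-module on which $a$ acts as $J_0(a)$.
\end{coro}

\pf Take $p=m$ in (\ref{e3.1}). For $n<0$ the left side vanishes, which shows that $J_0(b)$ preserves $\Omega_m(W)$. The rest is the case $n=m$ of Lemma \ref{l3.1}. \qed

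\section{Consequences for representation theory}

We now know that $M_m=\bigoplus_nA_{n,m}(V)$. For a left $A_m(V)$-module $U$ set
$$M(U)=M_m\otimes_{A_m(V)}U=\bigoplus_{n\in\Z_+}A_{n,m}(V)\otimes_{A_m(V)}U,$$
and identify $U$ with $M(U)(m)$ by $w\mapsto\1\otimes w$. Lemma \ref{l2.1} gives $O_m(V)\subseteq O_{m-1}(V)$ for $m\geq1$, so $A_{m-1}(V)$ is a quotient of $A_m(V)$. We put $A_{-1}(V)=0$.

\begin{theorem}\label{t4.1}
Let $U$ be any $A_m(V)$-module.

(1) $M(U)$ is an admissible $V$-module generated by $M(U)(m)=U$. For $v\in A_{p,m}(V)$ and $w\in U$, the vector $J_{p-n}(a)(v\otimes w)$ equals $(a*^n_{m,p}v)\otimes w$ if $n\geq0$, and is $0$ if $n<0$.

(2) If $W$ is a weak $V$-module, every $A_m(V)$-homomorphism $\phi:U\to\Omega_m(W)$ extends uniquely to a $V$-homomorphism $\bar\phi:M(U)\to W$.

(3) If $U$ does not factor through $A_{m-1}(V)$, then $M(U)(0)\neq0$.
\end{theorem}

\pf (1) By Theorem \ref{t3.3}, the right action of $A_m(V)$ on $M_m$ commutes with all the modes. So $M(U)$ inherits the module structure of Theorem \ref{t2.5}. By (\ref{e2.7}) we have $v\otimes w=J_{m-n}(v)(\1\otimes w)$ for $v\in A_{n,m}(V)$, so $U$ generates $M(U)$.

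(2) The last formula forces
$$\bar\phi(v\otimes w)=J_{m-n}(v)\phi(w)\qquad(v\in A_{n,m}(V),\ w\in U).$$
By Lemma \ref{l3.1}, the right side depends only on the class of $v$, and by (\ref{e3.1}) with $p=m$ it is balanced over $A_m(V)$. So $\bar\phi$ is well defined, and it extends $\phi$. For $v\in V$ representing a class in $A_{p,m}(V)$ and any $n\in\Z$, formula (\ref{e3.1}) gives
$$J_{p-n}(a)\bar\phi(v\otimes w)=J_{m-n}(a*^n_{m,p}v)\phi(w).$$
For $n\geq0$ the right side is $\bar\phi(J_{p-n}(a)(v\otimes w))$ by definition. For $n<0$ both of these vectors are zero, since $\phi(w)\in\Omega_m(W)$.

(3) Suppose that $M(U)(0)=0$. If $m=0$, then $U=0$. If $m\geq1$, then $U\subseteq\Omega_{m-1}(M(U))$, so $O_{m-1}(V)$ acts as zero on $U$ by Lemma \ref{l3.1}. In both cases $U$ factors through $A_{m-1}(V)$. \qed

\medskip
Now let $V$ be rational, that is, let every admissible module be a direct sum of irreducible admissible modules. We use one published result \cite[Theorem 8.1]{DLM1}: such a $V$ has only finitely many irreducible admissible modules up to isomorphism and shift of grading, and each is an ordinary module, so that its homogeneous subspaces are finite dimensional. Let $W^1,\dots,W^s$ represent them, with $W^i(0)\neq0$.

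\begin{theorem}\label{t4.2}
If $V$ is rational, there is an isomorphism of $A_n(V)$-$A_m(V)$-bimodules
$$A_{n,m}(V)\cong\bigoplus_{l=0}^{\min\{m,n\}}\bigoplus_{i=1}^s\Hom_\C\bigl(W^i(m-l),W^i(n-l)\bigr),$$
whose components are the maps $o_{n-l,m-l}$.
\end{theorem}

\pf In this proof all $V$-homomorphisms preserve degrees. The irreducible admissible modules are then the pairwise nonisomorphic shifts $W^{i,l}$ with $l\in\Z_+$, where $W^{i,l}(n)=W^i(n-l)$. By Schur's lemma their endomorphisms are scalars. By Theorem \ref{t4.1} with $U=A_m(V)$, evaluation at $\1$ identifies $\Hom_V(M_m,W)$ with $W(m)$ for every admissible $W$.

Let
$$X=\bigoplus_{l=0}^m\bigoplus_{i=1}^s\Hom_\C\bigl(W^{i,l}(m),W^{i,l}\bigr),$$
with $V$ acting on the targets. Let $\Theta:M_m\to X$ be the homomorphism that sends $\1$ to the sum of the inclusion maps. The homomorphisms $X\to W^{i,l}$ are precisely the evaluations at vectors of $W^{i,l}(m)$. So composition with $\Theta$ is a bijection $\Hom_V(X,W)\to\Hom_V(M_m,W)$ for every irreducible $W$. By complete reducibility, the kernel and cokernel of $\Theta$ are zero. In degree $n$ the map $\Theta$ is the one in the statement, and it respects both actions by (\ref{e3.2}) applied to the modules $W^{i,l}$. \qed

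\section{Appendix}

Both (\ref{e2.6}) and (\ref{e2.5}) are standard forms of the Jacobi identity, rewritten in the coordinate $x=1+z$ (cf.\ \cite[Appendix]{FLM}; for (\ref{e2.6}) with $l=0$ see also \cite[(3.5)]{Ha2}). We include the translations.

\begin{prop}\label{p5.1}
Let operators $J_k(a)=a_{\wt a-1+k}$, linear in $a\in V$, act on a space $W$, and suppose that $J_k(a)w=0$ for $k$ large, depending on $a$ and $w$. Then the Jacobi identity on $W$ is equivalent to (\ref{e2.6}).
\end{prop}

\pf The functions $\varphi=x^r(x-1)^s$ with $r,s\in\Z$ span $R$. For such a $\varphi$ put $\alpha=\wt a-1+r$ and $\beta=\wt b-1+l-r-s$. Then (\ref{e2.6}) reads
$$\sum_{j\geq0}\binom{\alpha}{j}(a_{s+j}b)_{\alpha+\beta-j}=\sum_{j\geq0}(-1)^j\binom{s}{j}\bigl(a_{\alpha+s-j}b_{\beta+j}-(-1)^sb_{\beta+s-j}a_{\alpha+j}\bigr).$$
This is the component form of the Jacobi identity, and $(\alpha,\beta,s)$ runs over $\Z^3$. \qed

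\begin{prop}\label{p5.2}
For $a,b,v\in V$ and $F\in S$ we have $P(F)-Q(F)=T(F)$.
\end{prop}

\pf Let $a,b,v$ be homogeneous, and put $z=x-1$, $w=y-1$, $z_0=z-w$. For $K\in\C[[z,w]][z^{-1},w^{-1},z_0^{-1}]$ we have
\begin{multline*}
\Res_z\Res_wK\,Y(a,z)Y(b,w)v-\Res_w\Res_zK\,Y(b,w)Y(a,z)v\\
=\Res_w\Res_{z_0}K\,Y(Y(a,z_0)b,w)v,
\end{multline*}
where in each term $K$ is expanded as a Laurent series in the variable of the inner residue. Indeed, for monomials $K=z^iw^jz_0^s$ this is the Jacobi identity. The general case follows, because the component of the equation of a given weight involves only one homogeneous component of $K$.

Take $K=F\,x^{\wt a-1}y^{\wt b-1}$. The two terms on the left are $P(F)$ and $Q(F)$. On the right substitute $x=ty$, so that $z_0=y(t-1)$ and $dz_0/x=dt/t$. Since
$$x^{\wt a}y^{\wt b}\,Y(a,y(t-1))b=y^{L(0)}\cY(a,t)b,$$
the right side becomes
$$\Res_{y=1}\Res_{t=1}F(ty,y)\,\cY(\cY(a,t)b,y)v\,\frac{dt}{t}\frac{dy}{y}=T(F).$$
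\qed

\begin{thebibliography}{DLM2}

\bibitem[DJ]{DJ} C. Dong and C. Jiang, Bimodules associated to vertex operator algebras, {\em Math. Z.} {\bf 259} (2008), 799--826; arXiv:math/0601626.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, {\em Math. Ann.} {\bf 310} (1998), 571--600.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Vertex operator algebras and associative algebras, {\em J. Algebra} {\bf 206} (1998), 67--96.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[GZ]{GZ} B. Gui and H. Zhang, Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I: Propagation and dual fusion products, arXiv:2305.10180.

\bibitem[Ha1]{Ha1} J. Han, Bimodules and universal enveloping algebras associated to VOAs, {\em Israel J. Math.} {\bf 247} (2022).

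\bibitem[Ha2]{Ha2} J. Han, Inner derivations and automorphism groups of vertex operator algebras, arXiv:2611.28814.

\bibitem[Hu]{Hu} Y.-Z. Huang, Associative algebras and the representation theory of grading-restricted vertex algebras, {\em Commun. Contemp. Math.} {\bf 26} (2024).

\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, III, {\em J. Pure Appl. Algebra} {\bf 100} (1995), 141--171.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[L1]{L1} H. Li, Regular representations of vertex operator algebras, {\em Commun. Contemp. Math.} {\bf 4} (2002), 639--683.

\bibitem[L2]{L2} H. Li, Regular representations and $A_n(V)$-$A_m(V)$ bimodules, arXiv:2205.05481.

\bibitem[NT]{NT} K. Nagatomo and A. Tsuchiya, Conformal field theories associated to regular chiral vertex operator algebras, I: Theories over the projective line, {\em Duke Math. J.} {\bf 128} (2005), 393--471.

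\bibitem[XH]{XH} S. Xu and J. Han, Refining twisted bimodules associated to VOAs, arXiv:2505.19162.

\bibitem[Z]{Z} Yongchang Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\bibitem[Zy]{Zy} Yiyi Zhu, Twisted regular representations and bimodules in vertex operator algebra theory, arXiv:2505.16464.

\end{thebibliography}
\end{document}
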